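\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{ntheorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{nproposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\B}{{\mathcal B}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\pagestyle{plain}

\title{The Thickened Bergman Complexes of a Matroid \\ and Their Shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bergman complex of a matroid $M$ consists of the weight vectors
$\w$ whose minimum-weight matroid $M_\w$ is loopless. Ardila and
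Klivans triangulated it by the lattice of flats, which shows that it
is shellable. We allow $M_\w$ to have up to $k$ loops, $\ell$ coloops
and $m$ connected components. We prove that the resulting complex is
shellable, in its coarse subdivision and in every regular refinement,
whenever $m\le k+\ell+1$, and that this range is optimal. When only
the loops are bounded, we give a triangulation extending the order
complex of flats, and we count the spheres in the homotopy type with
the Tutte polynomial. The shelling theorem extends to valuated
matroids and to arbitrary families of $r$-sets.
\end{abstract}

\section{Introduction}

Bergman \cite{Bergman} attached to an algebraic variety a subset of a
sphere which records its directions at infinity, and he asked about
the topology of this set. For a linear space the set depends only on a
matroid $M$ \cite{Sturmfels}. It is the \emph{Bergman complex} $\B(M)$
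of weight vectors $\w$ for which the matroid $M_\w$ of minimum-weight
bases has no loops. Ardila and Klivans \cite{AK} proved that $\B(M)$ is
triangulated by the chains of proper nonempty flats of $M$. By a
theorem of Bj\"orner \cite{Bjorner80} this triangulation is shellable,
so $\B(M)$ has the homotopy type of a wedge of spheres.

This result has since been strengthened by changing the triangulation.
Feichtner and Sturmfels \cite{FS} showed that every nested set complex
of $M$ triangulates $\B(M)$. Backman, Dorpalen-Barry, Nathanson,
Partida and Prime \cite{BDNPP} proved that these complexes are
shellable, and Coron, Ferroni and Li \cite{CFL} proved that they are
vertex decomposable. In a related direction, Balla, Joswig and Weis
\cite{BJW} shelled tropical hypersurfaces.

Meanwhile the Bergman fan has turned out to be one member of a larger
family. Berget, Eur, Spink and Tseng \cite{BEST} identified it with the
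top Chern class of the tautological quotient class $\cQ_M$. The other
Chern classes of $\cQ_M$ are supported on the \emph{thickened Bergman
fans} of Fink, Shaw and Speyer \cite{FSS}, where $M_\w$ may have up to
$k$ loops. The Chern--Schwartz--MacPherson cycles of $M$ \cite{LRS} are
supported where $M_\w$ is loopless and has few connected components.
Our goal is to extend the theorem of Ardila and Klivans to a family
containing all of these: the complexes $\B_{k,\ell,m}(M)$ of weight
vectors for which $M_\w$ has at most $k$ loops, at most $\ell$ coloops
and at most $m$ components.

In Section \ref{section:loops} we extend the description by flats. We
construct a simplicial polytope whose vertices are flats and elements
of $M$. The faces which use at most $k$ elements triangulate the $k$-th
thickened Bergman complex, and for $k=0$ they form the order complex of
flats.

In Section \ref{section:shelling} we prove a shelling theorem for fans
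from which the cones containing certain vectors have been removed. It
involves no matroids. It also gives a shellable form of Balinski's
theorem on polytopes.

Section \ref{section:main} contains our main result: \emph{the complex
$\B_{k,\ell,m}(M)$ is shellable for every matroid $M$ if and only if
$m\le k+\ell+1$ or $m\le 2$.} When $m\le k+\ell+1$, we shell the coarse
subdivision, the fine subdivision, and every subdivision which is
regular on each coarse cell. This range includes the supports of all
products $c_a(\cQ_M)c_b(\cS_M^\vee)$ of two tautological Chern classes.
We also find the exact homotopy type of each thickened Bergman complex.
The Bergman complex itself is the case $(k,\ell,m)=(0,r,r)$, where $r$
is the rank of $M$.

In Section \ref{section:beyond} we remove the hypothesis that $M$ is a
matroid. The Bergman complex of any family of $r$-sets covering $[n]$
is $(r-3)$-connected, and it has dimension $r-2$ exactly when the family
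is a matroid. In Section \ref{section:trees} we apply our results to
distance data which come from a phylogenetic tree up to $k$
overestimates.

We assume the basic language of matroids and polytopes, as found in
\cite{Oxley} and \cite{Ziegler}. Shellable complexes are always pure.

\section{The loops of the minimum-weight matroid}\label{section:loops}

Let $M$ be a matroid of rank $r\ge1$ on $[n]$. For $S\subseteq[n]$ let
$e_S\in\R^n$ be its indicator vector, and put $\one=e_{[n]}$. For
$\w\in\R^n$ let $\w_S=\sum_{i\in S}\w_i$, and let $M_\w$ be the matroid
of the bases $B$ minimizing $\w_B$. The sets
\[
W_t=\{i\in[n] : \w_i\le t\}
\]
form a flag $\F(\w)=\{\emptyset=F_0\subset\cdots\subset F_s=[n]\}$. The
vectors with a given flag form a \emph{weight class}. We use the
following results of Ardila and Klivans.

\begin{theorem}\cite[Proposition 2 and Theorem 1]{AK}
We have $M_\w=\bigoplus_{j=1}^s (M|F_j)/F_{j-1}$. This matroid is
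loopless if and only if every $F_j$ is a flat of $M$.
\end{theorem}

The matroid $M_\w$ corresponds to the face of the matroid polytope
$P_M$ on which $\w$ is minimized. Each cone $\sigma$ of the inner normal
fan of $P_M$ therefore carries a matroid $M_\sigma$, and
\begin{equation}\label{eq:cone}
\sigma=\{\w : \text{every basis of $M_\sigma$ is an $\w$-minimum basis of $M$}\}.
\end{equation}
The dimension of $\sigma$ is the number of connected components of
$M_\sigma$ \cite[Proposition 2.4]{FS}.

\begin{definition}
For integers $k,\ell\ge0$ and $m\ge1$, let $\tB_{k,\ell,m}(M)$ be the
set of $\w\in\R^n$ such that $M_\w$ has at most $k$ loops, at most
$\ell$ coloops, and at most $m$ connected components. Let
$\B_{k,\ell,m}(M)$ be its intersection with the unit sphere $S^{n-2}$
of $\one^\perp$. If only the number of loops is bounded, we write
$\tB_k(M)$ and $\B_k(M)$, and call them the \emph{thickened Bergman
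fan} and \emph{complex}.
\end{definition}

Passing from $\sigma$ to a face adds bases to $M_\sigma$, and cannot
increase any of the three numbers. So $\tB_{k,\ell,m}(M)$ is the
support of a subfan of the normal fan of $P_M$, its \emph{coarse
subdivision}. The closed weight classes form its \emph{fine
subdivision}. The set is nonempty exactly when $M$ itself satisfies the
three bounds. The Bergman fan is $\tB(M)=\tB_0(M)$.

\medskip

For the rest of this section $M$ is loopless. Given $\w$, define
$\w^\downarrow\in\R^n$ by
\[
\w^\downarrow_i=\min\{t : i\in\cl(W_t)\}.
\]
This is the subdominant ultrametric of Ardila \cite{Ardila}. We include
a proof of the properties that we need.

\begin{nproposition}\label{prop:down}
The vector $\w^\downarrow$ is the coordinatewise largest vector of
$\tB(M)$ which is at most $\w$. The loops of $M_\w$ are the elements
$i$ with $\w_i^\downarrow<\w_i$. Consequently, $\w\in\tB_k(M)$ if and
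only if $\w$ can be moved into $\tB(M)$ by lowering at most $k$
coordinates.
\end{nproposition}

\begin{proof}
Clearly $\w^\downarrow\le\w$. The sublevel sets of $\w^\downarrow$ are
the flats $\cl(W_t)$, so $\w^\downarrow\in\tB(M)$. The map
$\w\mapsto\w^\downarrow$ preserves order and fixes $\tB(M)$ pointwise,
which gives the first claim. By the direct sum decomposition of $M_\w$,
the element $i$ is a loop exactly when it is spanned by the elements of
strictly smaller weight. This is the second claim, and the third
follows from the first two.
\end{proof}

\begin{definition}
Let $\Gamma(M)$ be the simplicial complex whose faces are the pairs
$(\F,S)$, where $\F$ is a chain of proper nonempty flats,
$S\subseteq[n]$, and
\[
F-S \text{ spans } F \qquad\text{for every } F\in\F\cup\{[n]\}.
\]
The vertices of $(\F,S)$ are the flats in $\F$ and the elements of $S$.
Let $\Gamma_k(M)$ be the subcomplex of faces with $|S|\le k$.
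\end{definition}

Thus $\Gamma_0(M)$ is the order complex of the proper part of the
lattice of flats. The faces with $\F=\emptyset$ form the independence
complex of the dual matroid $M^*$.

\begin{ntheorem}\label{theorem:model}
Every $\w\in\R^n$ has a unique expression
\begin{equation}\label{eq:expr}
\w=a\one-\sum_{F\in\F}a_Fe_F+\sum_{i\in S}a_ie_i
\end{equation}
with $(\F,S)\in\Gamma(M)$, $a\in\R$, and all $a_F,a_i>0$. The set $S$ is
the set of loops of $M_\w$. Therefore $\Gamma_k(M)$ triangulates
$\B_k(M)$.

The complete fan given by \eqref{eq:expr} is the normal fan of a simple
polytope having $P_M$ as a Minkowski summand. Its maximal cones
correspond to the ordered bases of $M$.
\end{ntheorem}

\begin{proof}
Write $\w^\downarrow=a\one-\sum_{F\in\F} a_Fe_F$ with $a_F>0$, where
$\F$ is the chain of proper nonempty flats of the form $\cl(W_t)$. Let
$S$ be the support of $\w-\w^\downarrow$. Each element of $S$ is spanned
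by strictly lighter elements. By induction on the weight, $W_t-S$ spans
$\cl(W_t)$ for all $t$. Hence $(\F,S)\in\Gamma(M)$, and we have an
expression \eqref{eq:expr}. By Proposition \ref{prop:down}, $S$ is the
set of loops of $M_\w$.

Conversely, take any expression \eqref{eq:expr} and put
$u=a\one-\sum a_Fe_F$. Each set $U_t=\{i:u_i\le t\}$ belongs to
$\F\cup\{\emptyset,[n]\}$, and $U_t-S\subseteq W_t\subseteq U_t$. So
$\cl(W_t)=U_t$ for all $t$, which means that $u=\w^\downarrow$. This
proves uniqueness. It follows that the faces of $\Gamma(M)$ index a
complete simplicial fan in $\R^n/\R\one$.

An ordered basis $B=(b_1,\ldots,b_r)$ gives a face, with flats
$F_j=\cl\{b_1,\ldots,b_j\}$ for $0<j<r$ and with $S=[n]-B$. This face
determines the ordered basis. Any face $(\F,S)$ lies in one of these:
choose nested bases of the sets $F-S$ for $F\in\F\cup\{[n]\}$. So these
faces are the facets.

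On the cone of $(b_1,\ldots,b_r)$ we have $\w_{b_j}\le\w_i$ for all
$i\notin\cl\{b_1,\ldots,b_{j-1}\}$. The greedy algorithm may then choose
$b_1,\ldots,b_r$ in this order. So on this cone
\[
\sum_{j=1}^r\min\{\w_I : I\text{ independent},\ |I|=j\}
=\sum_{j=1}^r(r-j+1)\,\w_{b_j}.
\]
The left side is the minimum of $\w$ on the Minkowski sum of the matroid
polytopes of the truncations of $M$ to ranks $1,\ldots,r$. The right
sides are different for different ordered bases. Hence our fan is the
normal fan of this Minkowski sum.
\end{proof}

\section{Shelling a fan around forbidden vectors}\label{section:shelling}

Our fans are finite, and their cones need not be pointed. The smallest
cone of a fan is its lineality space $\Lambda$. Intersecting the fan
with the unit sphere of $\Lambda^\perp$ gives a regular cell complex,
and we call the fan shellable if this complex is shellable.

We recall the definition \cite{Bjorner84}, \cite[Chapter 8]{Ziegler}. In
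dimension at most $0$, every order of the maximal cells is a shelling.
In higher dimension, the boundary of the first cell must be shellable,
and every later cell must meet the union of its predecessors in a
nonempty initial segment of a shelling of its own boundary. A shellable
complex of dimension $d$ is homotopy equivalent to a wedge of
$d$-spheres \cite[Proposition 4.3]{Bjorner84}.

We work with a stronger, geometric notion. For each facet $\tau$ of a
cone $\sigma$, fix a linear function $f_\tau$ on $\spn\sigma$ which is
nonnegative on $\sigma$ and vanishes there exactly on $\tau$. The facet
$\tau$ is \emph{visible} from $c\in\spn\sigma$ if $f_\tau(c)<0$. For a
face $\rho$ of $\sigma$, the tangent cone along $\rho$ is
\[
\sigma-\rho=\{x-y : x\in\sigma,\ y\in\rho\}
=\{c\in\spn\sigma : f_\tau(c)\ge0\text{ for all }\tau\supseteq\rho\}.
\]
If $x$ is in the relative interior of $\rho$, then $c\in\sigma-\rho$ if
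and only if $x+\epsilon c\in\sigma$ for small $\epsilon>0$.

\begin{definition}
A \emph{linear shelling} of a pure fan is a total order of its maximal
cones, together with a vector $c_\sigma\in\spn\sigma$ for each maximal
cone $\sigma$, such that for every face $\rho$ of $\sigma$,
\[
\sigma\text{ is the first maximal cone containing }\rho
\iff c_\sigma\in\sigma-\rho.
\]
\end{definition}

In other words, $\sigma$ meets its predecessors in the union of the
facets visible from $c_\sigma$. Adding to $c_\sigma$ a small vector in
the relative interior of $\sigma$ does not change the visible facets,
and makes every $f_\tau(c_\sigma)$ nonzero. After that, $c_\sigma$ can
be perturbed freely. So we may always take $c_\sigma$ to be generic.

The next two propositions put classical arguments into this language.
The first is the line shelling of Bruggesser and Mani \cite{BM}. The
second is the usual shelling of a regular subdivision
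\cite[Chapter 8]{Ziegler}, made relative to the visible facets as in the
half-open decompositions of \cite{KV}.

\begin{nproposition}\label{prop:BM}
Let $\sigma$ be a cone which is not a linear space. Let $p$ be in its
relative interior, and let $c\in\spn\sigma$ be such that the numbers
$t_\tau=f_\tau(c)/f_\tau(p)$ are distinct. Order the facets by
increasing $t_\tau$, and put $c_\tau=c-t_\tau p$. This is a linear
shelling of the boundary of $\sigma$, and it begins with the facets
visible from $c$.

Consequently, every linear shelling is a shelling.
\end{nproposition}

\begin{proof}
We have $f_{\tau'}(c_\tau)=(t_{\tau'}-t_\tau)f_{\tau'}(p)$. So
$c_\tau\in\spn\tau$, and $\tau$ is the first facet containing a given
face $\rho\subseteq\tau$ exactly when $c_\tau\in\sigma-\rho$. Since
$(\sigma-\rho)\cap\spn\tau=\tau-\rho$, this is a linear shelling. The
visible facets are those with $t_\tau<0$.

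The last claim follows by induction on the dimension, applying the
first claim to each maximal cone with a generic $c_\sigma$. A maximal
cone other than the first does have a visible facet, because it shares
the face $\Lambda$ with its predecessors.
\end{proof}

A subdivision of a pure fan is \emph{locally regular} if the pieces of
each maximal cone $\sigma$ are the maximal domains of linearity of a
convex piecewise linear function on $\sigma$. For example, suppose that
each cone of the fan is a union of cones of the normal fan of a polytope
$R$. These cones then form a locally regular subdivision, induced by the
function $\w\mapsto-\min_{x\in R}\langle\w,x\rangle$.

\begin{nproposition}\label{prop:subdiv}
If a fan has a linear shelling, then so does each of its locally regular
subdivisions.
\end{nproposition}

\begin{proof}
Let $g$ be the convex function on a maximal cone $\sigma$. For each
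piece $\pi$ of $\sigma$, let $g_\pi$ be the linear function on
$\spn\sigma$ which agrees with $g$ on $\pi$. Then $g=\max_\pi g_\pi$,
and $\pi=\{x\in\sigma : g_\pi(x)=g(x)\}$. Take $c=c_\sigma$ generic.
Order all the pieces first by the cone $\sigma$ containing them, and
then by decreasing $g_\pi(c)$. Put $c_\pi=c$.

Let $\rho'$ be a face of $\pi$, and let $x$ be in its relative interior.
Let $\rho$ be the face of $\sigma$ with $x$ in its relative interior.
The piece $\pi$ is the first to contain $\rho'$ if and only if two
conditions hold: $\sigma$ is the first maximal cone containing $\rho$,
and $g_\pi(c)$ is largest among the pieces of $\sigma$ containing $x$.
Together these say that $x+\epsilon c\in\sigma$ and
$g_\pi(x+\epsilon c)=g(x+\epsilon c)$ for small $\epsilon>0$.
Equivalently $x+\epsilon c\in\pi$, that is, $c\in\pi-\rho'$.
\end{proof}

A single cone $\sigma$ is linearly shelled by any $c_\sigma\in\sigma$.
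Taking $\sigma$ to be the whole space, we see that the normal fan of any
polytope has a linear shelling.

Skeleta of shellable complexes are shellable
\cite[Theorem 2.9]{BW}. The key to our results is that, for a linear
shelling, the shelling of the skeleton can be steered.

\begin{nproposition}\label{prop:steer}
Let $\Sigma$ be a linearly shelled fan of dimension $d>\dim\Lambda$.
Choose a vector $p_\sigma\in\sigma$ for each maximal cone $\sigma$. Then
the cones of dimension less than $d$ have a linear shelling with the
following property. Let $\rho$ be such a cone, let $\sigma$ be the first
$d$-cone containing $\rho$, and let $\tau$ be the first $(d-1)$-cone
containing $\rho$. Then $\tau\subset\sigma$, and if $p_\sigma\notin\rho$
then $p_\sigma\notin\tau$.
\end{nproposition}

\begin{proof}
Fix $\sigma$, and assume that no $f_\tau(c_\sigma)$ is zero. Choose $q$
in the relative interior of $\sigma$, and put $p=p_\sigma+\epsilon q$.
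For an invisible facet $\tau$, the positive number
\[
t_\tau=\frac{f_\tau(c_\sigma)}{f_\tau(p_\sigma)+\epsilon f_\tau(q)}
\]
tends to infinity as $\epsilon\to0^+$ if $p_\sigma\in\tau$, and stays
bounded otherwise. Fix a small $\epsilon$, and then perturb $c_\sigma$ so
that all the $t_\tau$ are distinct. Proposition \ref{prop:BM} now gives a
linear shelling of the boundary of $\sigma$. It lists the visible facets
first, then the invisible facets not containing $p_\sigma$, and finally
the invisible facets containing $p_\sigma$.

Each $(d-1)$-cone $\tau$ is an invisible facet of exactly one maximal
cone $\sigma$, namely the first one containing it. Order the
$(d-1)$-cones first by this cone and then by $t_\tau$. Give $\tau$ the
vector $c_\tau$ from the shelling of the boundary of $\sigma$. To see
that this is a linear shelling, let $\rho$ be a face of $\tau$.

Suppose that $\sigma$ is not the first maximal cone containing $\rho$.
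Then $\rho$ lies in a visible facet of $\sigma$. This facet precedes
$\tau$ in the new order, and also in the boundary of $\sigma$. So $\tau$
is not the first $(d-1)$-cone containing $\rho$, and
$c_\tau\notin\tau-\rho$.

Suppose that $\sigma$ is the first maximal cone containing $\rho$. Then
all facets of $\sigma$ containing $\rho$ are invisible, and they precede
all other $(d-1)$-cones containing $\rho$. So $\tau$ is the first
$(d-1)$-cone containing $\rho$ exactly when it is the first such facet of
$\sigma$. This happens exactly when $c_\tau\in\tau-\rho$.

The second case also shows that the first $(d-1)$-cone containing $\rho$
is a facet of the first $d$-cone $\sigma$ containing $\rho$. Finally,
$\rho$ is the intersection of the facets of $\sigma$ containing it, and
these are all invisible. If $p_\sigma\notin\rho$, then one of them does
not contain $p_\sigma$, and hence neither does the first.
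\end{proof}

\begin{ntheorem}\label{theorem:forbidden}
Let $\Sigma$ be a fan of dimension $d$ with a linear shelling, and let
$A$ be a finite set of vectors. Suppose that every chain of nonempty sets
of the form $A\cap\sigma$, with $\sigma\in\Sigma$, has at most $h$
members. Let $\Sigma'$ consist of the cones of dimension at most $d-h$
which are disjoint from $A$. If $\Sigma'$ is nonempty, then it is pure of
dimension $d-h$ and has a linear shelling.
\end{ntheorem}

\begin{proof}
Since $\Sigma'$ is nonempty, $\dim\Lambda\le d-h$. Apply Proposition
\ref{prop:steer} $h$ times, always with
\[
p_\sigma=\sum_{a\in A\cap\sigma}a.
\]
This gives linear shellings of the skeleta of dimensions
$d,d-1,\ldots,d-h$. Let $\rho\in\Sigma'$, and let $\sigma_i$ be the first
$(d-i)$-cone containing $\rho$. Then
$\sigma_0\supset\sigma_1\supset\cdots\supset\sigma_h\supseteq\rho$.

Suppose that $i<h$ and that $\sigma_i$ meets $A$. A face of a cone which
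contains a sum of vectors of the cone contains each summand, so
$p_{\sigma_i}\notin\rho$. Therefore $p_{\sigma_i}\notin\sigma_{i+1}$, and
$A\cap\sigma_{i+1}$ is a proper subset of $A\cap\sigma_i$. If $\sigma_h$
met $A$, we would obtain a chain of $h+1$ nonempty sets. Hence
$\sigma_h\in\Sigma'$.

We have shown that the first $(d-h)$-cone containing any cone of
$\Sigma'$ belongs to $\Sigma'$. So $\Sigma'$ is pure, and the linear
shelling of the $(d-h)$-skeleton restricts to a linear shelling of
$\Sigma'$.
\end{proof}

\begin{corollary}
Let $P$ be a $d$-polytope, and let $W$ be a set of vertices whose affine
hull has dimension $h-1$, where $1\le h\le d$. The faces of $P$ which
have dimension at most $d-h$ and avoid $W$ form a shellable complex of
dimension $d-h$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem:forbidden} to the cone over $P$, with $A=W$.
Each face $\sigma$ satisfies $A\cap\sigma=A\cap\spn(A\cap\sigma)$. So the
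linear rank increases strictly along a chain of such sets.
\end{proof}

For $h=d-1$ this gives Balinski's theorem \cite{Balinski} that the graph
of $P$ is $d$-connected. For $|W|\le h$, Fl{\o}ystad \cite{Floystad}
proved that this complex is Cohen--Macaulay.

\section{The thickened Bergman complexes}\label{section:main}

We can now prove our main result. Line shellings of the polar of $P_M$
were used by Heaton and Samper \cite{HS} to shell the independence
complex. We start from the same shellings and steer them away from loops
and coloops.

\begin{ntheorem}\label{theorem:main}
Let $m\le k+\ell+1$, and let $M$ be a matroid of rank $r$ on $[n]$ with
at most $k$ loops, $\ell$ coloops and $m$ components. Put
\[
d=\min\{m,\ r+k,\ n-r+\ell,\ n\}.
\]
The coarse subdivision of $\tB_{k,\ell,m}(M)$ is pure of dimension $d$
and has a linear shelling, and so does every locally regular subdivision
of it. In particular, the fine subdivision of $\B_{k,\ell,m}(M)$ is a
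shellable simplicial complex, and $\B_{k,\ell,m}(M)$ is homotopy
equivalent to a wedge of $(d-2)$-dimensional spheres.
\end{ntheorem}

\begin{proof}
Every component of a matroid is a loop or has positive rank. So a matroid
of rank $r$ with at most $k$ loops has at most $r+k$ components. Dually,
if it has at most $\ell$ coloops then it has at most $n-r+\ell$
components. Hence the coarse subdivision consists of the normal cones
$\sigma$ of $P_M$ such that $\dim\sigma\le d$ and $M_\sigma$ has at most
$k$ loops and $\ell$ coloops.

We apply Theorem \ref{theorem:forbidden} to the normal fan of $P_M$, with
$h=n-d$ and
\begin{align*}
A={}&\{e_S : |S|=k+1,\ S\text{ is disjoint from some basis}\}\\
&\cup\{-e_T : |T|=\ell+1,\ T\text{ is contained in some basis}\}.
\end{align*}
For $e_S\in A$, the $e_S$-minimum bases are the bases disjoint from $S$.
By \eqref{eq:cone}, $e_S\in\sigma$ if and only if $S$ consists of loops of
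$M_\sigma$. Likewise, $-e_T\in\sigma$ if and only if $T$ consists of
coloops of $M_\sigma$.

Suppose that $M_\sigma$ has $\lambda$ loops and $\kappa$ coloops. Then
$\sigma$ contains $\binom{\lambda}{k+1}$ vectors of the first kind and
$\binom{\kappa}{\ell+1}$ of the second kind. Define the \emph{excess}
\[
x(\sigma)=\max(\lambda-k,0)+\max(\kappa-\ell,0).
\]
We see that $\sigma$ meets $A$ if and only if $x(\sigma)>0$, and that
$A\cap\sigma\subsetneq A\cap\sigma'$ implies $x(\sigma)<x(\sigma')$. It
remains to show that the excess takes at most $n-d$ positive values.

We always have $\lambda\le n-r$ and $\kappa\le r$. If $\ell\ge r$, then
$x(\sigma)\le\max(n-r-k,0)\le n-d$. If $k\ge n-r$, then
$x(\sigma)\le\max(r-\ell,0)\le n-d$.

Now let $k<n-r$ and $\ell<r$. If $M_\sigma$ has only one basis, then
$x(\sigma)=n-k-\ell$. If it has at least two bases, then
$\lambda\le n-r-1$ and $\kappa\le r-1$, so $x(\sigma)\le n-k-\ell-2$.
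Thus the value $n-k-\ell-1$ is skipped, and the number of positive values
is at most $n-k-\ell-1\le n-d$.

This gives the linear shelling of the coarse subdivision. Proposition
\ref{prop:subdiv} passes it to locally regular subdivisions. The fine
subdivision is one of these, because the closed weight classes form the
normal fan of the permutohedron.
\end{proof}

For the thickened Bergman complexes we can count the spheres. Let
$T_M(x,y)$ be the Tutte polynomial of $M$.

\begin{corollary}
Let $M$ be loopless and let $0\le k\le n-r$. Then $\Gamma_k(M)$ is a
shellable triangulation of $\B_k(M)$, which is homotopy equivalent to a
wedge of $b_k(M)$ spheres of dimension $r+k-2$. Here $b_k(M)$ is the
coefficient of $z^k$ in the power series
\[
(1+z)^{n-r-1}\;T_M\Big(1,\frac{z}{1+z}\Big).
\]
\end{corollary}

\begin{proof}
We have $\B_k(M)=\B_{k,r,r+k}(M)$, and by Theorem \ref{theorem:model},
$\Gamma_k(M)$ is a locally regular subdivision of it. So Theorem
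\ref{theorem:main} applies with $d=r+k$, and the number of spheres is
$(-1)^{r+k}\widetilde\chi(\Gamma_k(M))$.

Fix a set $S$ whose complement spans $M$. The map $F\mapsto F-S$
identifies the flats $F$ spanned by $F-S$ with the flats of
$M\backslash S$. So the faces $(\F,S)$ contribute
$(-1)^{|S|}\mu_{M\backslash S}(\hat0,\hat1)$ to the reduced Euler
characteristic, where $\mu$ is the M\"obius function of the lattice of
flats. This M\"obius number is the sum of $(-1)^{|X|}$ over the spanning
sets $X$ disjoint from $S$ \cite[Chapter 3]{Stanley}. Summing over
$|S|\le k$, we find that the number of spheres is
\[
\sum_{X\text{ spanning}}(-1)^{|X|-r}\sum_{j=0}^k(-1)^{k-j}\binom{n-|X|}{j}.
\]
The inner sum is the coefficient of $z^k$ in $(1+z)^{n-|X|-1}$. The
result now follows from
$T_M(1,y)=\sum_{X\text{ spanning}}(y-1)^{|X|-r}$.
\end{proof}

For $k=0$ we get $b_0(M)=T_M(1,0)=|\mu_M(\hat0,\hat1)|$, which is the
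count in \cite{AK}.

\medskip

{\bf Example:} Suppose that $0\le k\le n-r$, $0\le\ell\le r$ and
$k+\ell\ge1$. The product $c_{n-r-k}(\cQ_M)\,c_{r-\ell}(\cS_M^\vee)$ of
tautological Chern classes assigns a weight to each flag with $k+\ell$
steps. By \cite[Proposition 5.3 and Theorem 6.2]{BEST}, this weight is a
sum over the ways of marking $k$ of the minors $N=(M|F_j)/F_{j-1}$. Each
term is the product of $\beta(N^*)$ over the marked minors and $\beta(N)$
over the others. Crapo's invariant $\beta(N)$ is nonnegative, and it is
positive exactly when $N$ is connected and is not a loop. So the weight
is positive exactly when all the minors are connected, at most $k$ of
them are loops, and at most $\ell$ are coloops. By the purity in Theorem
\ref{theorem:main}, the support of this product is
$\tB_{k,\ell,k+\ell}(M)$, up to a global sign convention. It is therefore
shellable.

\medskip

Next we show that the bound on $m$ cannot be relaxed. If $m\le2$, then
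$\B_{k,\ell,m}(M)$ has dimension at most $0$ and is trivially shellable.
The following result covers all remaining cases.

\begin{ntheorem}\label{theorem:sharp}
Let $m\ge\max(k+\ell+2,\,3)$. There is a connected matroid $M$ such that
$\B_{k,\ell,m}(M)$ is not Cohen--Macaulay over any field. In particular,
it has no shellable subdivision.
\end{ntheorem}

\begin{proof}
For each $(k_0,\ell_0)\in\{(0,1),(1,0),(0,0)\}$ we first find a connected
matroid $N$ such that, for all $m_0\ge3$, the complex
$\B_{k_0,\ell_0,m_0}(N)$ is a disconnected graph with at least one edge.

For $(0,1)$, let $N$ be the simple rank $3$ matroid on $[6]$ whose only
three-point lines are $123$ and $456$. A loopless $N_\w$ has at most
three components, and $\F(\w)$ is a flag of flats. If this flag contains
a two-point line, then $N_\w$ has at least two coloops. Otherwise it has
at most one. So the complex is the graph joining each of the lines $123$
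and $456$ to its three points. It has two components.

For $(1,0)$, take the dual of this matroid, and use
$(N^*)_{-\w}=(N_\w)^*$.

For $(0,0)$, add to the first matroid an element $1'$ parallel to $1$.
Apply the theorem of Ardila and Klivans to the resulting matroid $N$ and
to its dual. It shows that $N_\w$ has no loops and no coloops exactly
when every set in $\F(\w)$ is a \emph{cyclic flat}, that is, a flat which
is a union of circuits. The proper nonempty cyclic flats are $11'$,
$11'23$ and $456$. So the complex is an edge together with an isolated
vertex.

Now choose $(k_0,\ell_0)$ in the list with $k_0\le k$ and
$\ell_0\le\ell$, using $(0,0)$ only if $k=\ell=0$. Then
$m_0=m-(k-k_0)-(\ell-\ell_0)$ is at least $3$. Starting from $N$, add a
set $S$ of $k-k_0$ elements by free extensions, and then a set $T$ of
$\ell-\ell_0$ elements by free coextensions. The resulting matroid $M$ is
connected. For $\w=e_S-e_T$, the matroid $M_\w$ is the direct sum of $N$,
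the loops $S$, and the coloops $T$.

The coarse cones containing $\w$ correspond to faces of
$P_{M_\w}\cong P_N$. Therefore the link in $\B_{k,\ell,m}(M)$ of the cell
of $\w$ is $\B_{k_0,\ell_0,m_0}(N)$. (If $S=T=\emptyset$, this is the
link of the empty cell.) In a Cohen--Macaulay complex, every link of
positive dimension is connected, so our complex is not Cohen--Macaulay.
Shellable complexes are Cohen--Macaulay, and the Cohen--Macaulay property
depends only on the underlying space \cite{Munkres}.
\end{proof}

With no bound on the components, the statement about spheres also fails.
Let $N$ have no loops or coloops, and let $M$ be the direct sum of $N$,
$k$ loops and $\ell$ coloops. By the description of the case $(0,0)$
above, $\B_{k,\ell,n}(M)$ is the $(k+\ell)$-fold suspension of the order
complex of proper nonempty cyclic flats of $N$. Every finite lattice is a
lattice of cyclic flats \cite{BdM}, so the homology can have arbitrary
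torsion.

Theorems \ref{theorem:main} and \ref{theorem:sharp} settle the question
for all triples $(k,\ell,m)$. They do not cover every tautological class.
Larson and Stapledon \cite{LS} recently proved that the Schur
coefficients of every matroid are nonnegative, and we do not know whether
the support of every Schur class of $\cQ_M$ is shellable.

\section{Bergman complexes without the exchange axiom}\label{section:beyond}

In the proof of Theorem \ref{theorem:main}, the exchange axiom was needed
only to control the dimensions of the cones and to compare the fine and
coarse subdivisions. We now do without it.

Let $\cS$ be any nonempty family of $r$-subsets of $[n]$, and let
$\nu:\cS\to\R$ be any function. Let $\Sigma_\cS$ be the inner normal fan
of the polytope $P_\cS=\operatorname{conv}\{e_B : B\in\cS\}$. Let
$\Sigma_\nu$ be the subdivision of the halfspace
$\{(\w,s)\in\R^n\times\R : s\ge0\}$ into the domains of linearity of
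\[
(\w,s)\longmapsto\min_{B\in\cS}\,\big(\w_B+s\,\nu(B)\big).
\]
For a cone $\sigma$ of either fan, let $\cS_\sigma$ be the set of members
of $\cS$ which attain the minimum on all of $\sigma$. A \emph{loop} of
$\sigma$ is an element lying in no member of $\cS_\sigma$, and a
\emph{coloop} is an element lying in all of them.

\begin{ntheorem}\label{theorem:general}
Let $d\le\min\{k+\ell+1,\ r+k,\ n-r+\ell,\ n\}$. The cones of
$\Sigma_\cS$ of dimension at most $d$ with at most $k$ loops and $\ell$
coloops, if there are any, form a pure $d$-dimensional fan with a linear
shelling. The same holds for $\Sigma_\nu$, with dimension $d+1$ in place
of $d$.
\end{ntheorem}

\begin{proof}
Both fans are regular subdivisions of a single cone, so they have linear
shellings by Proposition \ref{prop:subdiv}. Define $A$ as in the proof of
Theorem \ref{theorem:main}, with the members of $\cS$ in place of the
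bases. For $\Sigma_\nu$, place $A$ in the hyperplane $s=0$.

A cone $\sigma$ is the set of points where all members of $\cS_\sigma$
attain the minimum or, in $\Sigma_\nu$, possibly the intersection of this
set with $s=0$. So, as before, $e_S\in A$ lies in $\sigma$ if and only if
$S$ consists of loops of $\sigma$, and $-e_T\in A$ lies in $\sigma$ if
and only if $T$ consists of coloops. The count of the values of the
excess used only that $\cS_\sigma$ is a nonempty family of $r$-sets.
Hence Theorem \ref{theorem:forbidden} applies with $h=n-d$.
\end{proof}

Suppose that $\nu$ is a valuated matroid and $k\le n-r$. Then every
$\cS_\sigma$ is a matroid \cite{Speyer}. A cone with at most $k$ loops
has dimension at most $r+k+1$, and at most $r+k$ if it lies in $s=0$. So
Theorem \ref{theorem:general}, with $\ell=r$ and $d=r+k$, shells the
closed cone over the $k$-th thickening of the tropical linear space of
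$\nu$. By Proposition \ref{prop:subdiv}, it also shells every locally
regular subdivision of this fan.

For a family $\cS$ which covers $[n]$, let $\B(\cS)$ be the set of
$\w\in S^{n-2}$ such that every element lies in a member of minimum
weight. The connectivity of the Bergman complex holds in this generality,
and its dimension detects matroids.

\begin{corollary}
Let $\cS$ be a family of $r$-sets covering $[n]$. Then $\B(\cS)$ is
$(r-3)$-connected. Its dimension is at least $r-2$, with equality if and
only if $\cS$ is the set of bases of a matroid.
\end{corollary}

\begin{proof}
Let $a$ be the dimension of the lineality space $\Lambda$ of
$\Sigma_\cS$. Let $Y$ be the cell complex cut out by the loopless cones
on the unit sphere of $\Lambda^\perp$. Then $\B(\cS)$ is the $(a-1)$-fold
suspension of $Y$. If $a\ge r$, it is therefore $(r-3)$-connected. If
$a<r$, apply Theorem \ref{theorem:general} with $k=0$ and $\ell=d=r$. It
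shows that the $(r-a-1)$-skeleton of $Y$ is shellable of that dimension.
So $Y$ is $(r-a-2)$-connected, and $\B(\cS)$ is $(r-3)$-connected.

A matroid gives dimension $r-2$ by Theorem \ref{theorem:main}. Suppose
that $\cS$ is not a matroid. By the theorem of Gelfand and Serganova
\cite[Theorem 1.11.1]{Borovik}, $P_\cS$ has an edge $[e_B,e_{B'}]$ not
parallel to any $e_i-e_j$. Then $|B\cup B'|\ge r+2$, so the normal cone of
this edge has dimension $n-1$ and at most $n-r-2$ loops.

If a cone $\sigma$ has a nonempty set $S$ of loops, then $e_S\in\sigma$.
But $e_S\notin\Lambda$, because $\cS$ covers $[n]$. So some facet of
$\sigma$ does not contain $e_S$, and this facet has fewer loops. After at
most $n-r-2$ such steps we reach a loopless cone of dimension at least
$r+1$. Hence $\dim\B(\cS)\ge r-1$.
\end{proof}

\section{Phylogenetic trees with errors}\label{section:trees}

We close with the graphical matroid of the complete graph $K_n$, which has
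rank $n-1$ and $\binom n2$ elements. A weight vector is now a
dissimilarity map on $n$ species. Ardila and Klivans
\cite[Theorem 3]{AK} showed that $\tB(K_n)$ is the set of ultrametrics,
which are the distance functions of equidistant trees.

By Proposition \ref{prop:down}, $\tB_k(K_n)$ is the set of dissimilarity
maps obtained from such a tree by overestimating at most $k$ of the
distances. Theorem \ref{theorem:model} writes each of them canonically as
a tree metric plus a set of errors. The count of spheres in Section
\ref{section:main} gives the topology of this space.

\begin{corollary}
Let $0\le k\le\binom{n-1}{2}$. The dissimilarity maps on $[n]$ which
become ultrametrics after lowering at most $k$ entries, normalized to the
unit sphere, form a shellable complex. It is homotopy equivalent to a
wedge of $b_k(K_n)$ spheres of dimension $n+k-3$.
\end{corollary}

For $k=0$ there are $(n-1)!$ spheres, as in \cite{AK}. For $k=1$, deletion
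and contraction give $|\mu_{K_n\backslash e}(\hat0,\hat1)|=(n-1)!-(n-2)!$
for each edge $e$. The Euler characteristic computation then yields
\[
b_1(K_n)=\binom n2\big((n-1)!-(n-2)!\big)-(n-1)!
=\frac{(n-1)!\,(n^2-2n-2)}{2}.
\]

\medskip

{\bf Example:} The complex $\Gamma(K_4)$ is a $4$-sphere. It has $19$
vertices, given by $13$ flats and $6$ edges, and $96$ facets, given by the
ordered spanning trees. Since $T_{K_4}(1,y)=6+6y+3y^2+y^3$, the complexes
\[
\B_0(K_4)\subset\B_1(K_4)\subset\B_2(K_4)\subset\B_3(K_4)=S^4
\]
are homotopy equivalent to wedges of $6$, $18$, $15$ and $1$ spheres, of
dimensions $1$, $2$, $3$ and $4$. The first is the subdivided Petersen
graph of \cite{AK}. The third is the union of the walls between the $16$
regions of $S^4$ on which the minimum spanning tree is constant.

\end{document}
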